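\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{recoupling}{Theorem~\ref{thm:coupling}}
\newtheorem*{rechernoff}{Theorem~\ref{thm:chernoff}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of the Matrix Chernoff Bound for Strongly Rayleigh
Distributions by Coupling with Independent Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

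\begin{document}
\maketitle

\begin{abstract}
Kyng and Song [FOCS 18] proved a matrix Chernoff bound for $k$-homogeneous
Strongly Rayleigh distributions. Its exponent loses a factor $\log k$, which
Kaufman, Kyng and Sold\`a [SODA 22] removed.

We give a short proof of the bound, without the $\log k$, in which the
dependence is eliminated before any matrix appears. We show that a centered
homogeneous Strongly Rayleigh vector is exactly a conditional expectation of a
sum of $\lceil k/2\rceil$ i.i.d.\ signed samples from its marginals, scaled by
a factor of at most $8$. The coupling is explicit and uses only negative
correlation of pairs under conditioning. Jensen's inequality then reduces the
theorem to the i.i.d.\ estimate of Ahlswede and Winter. The same reduction
applies to every norm and every convex function.
\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

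One of the oldest ways to prove concentration for a dependent sample is to
compare it with an independent one. Hoeffding \cite{h63} showed that every
convex function of a sum has at most as large an expectation under sampling
without replacement as under sampling with replacement. Such a comparison does
not depend on what is being summed. Once Chernoff bounds for independent
matrices were available \cite{aw02,t12}, it transferred them immediately to
sampling without replacement \cite{gn10}.

Strongly Rayleigh distributions \cite{bbl09} are a far larger family of
negatively dependent samples, which includes determinantal measures and random
spanning trees. Kyng and Song \cite{ks18} proved a matrix Chernoff bound for
this family, and concluded that a few random spanning trees form a spectral
sparsifier. Their proof, and the later ones discussed below, follow a matrix
quantity through successive conditionings of the dependent distribution.

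We show that this is unnecessary, because a comparison in the style of
Hoeffding holds here too, up to a constant factor.

\subsection{Previous work}

\paragraph{Matrix Chernoff bounds under dependence.}
The proof in \cite{ks18} reveals the $k$ sampled elements in random order, as
in the scalar work of Pemantle and Peres \cite{pp14}. It controls the resulting
matrix martingale by stochastic covering and applies the matrix Freedman
inequality. Step $i$ contributes variance proportional to $1/(k+1-i)$, and the
sum of these terms is the factor $\log k$.

The simplest earlier proof we know is that of Kaufman, Kyng and Sold\`a
\cite{kks22}, which removes this factor and covers all $\ell_\infty$-independent
homogeneous distributions. For the random sum $Z$, they prove
$\E\tr e^{H+\theta Z}\le\tr e^{H+(\theta+c\theta^2)\E Z}$ for all symmetric $H$,
by induction on $k$. Each step applies Golden--Thompson and then an operator
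estimate, in which $c$ is chosen so that a drift term absorbs the fluctuation
of the conditional mean. Adamczak and Kavvadias \cite{ak25} refine this
induction to obtain Bernstein bounds. Ercan \cite{e26} obtains matrix Chernoff
and Bernstein bounds for all homogeneous Lorentzian laws, by proving a matrix
entropy contraction from Lieb's three-matrix inequality and then dualizing.

\paragraph{Comparison with independent sampling.}
Luh and Pippenger \cite{lp11} proved Hoeffding's comparison through a martingale
coupling, which is the form our comparison takes. Qiu and Singla \cite{qs22}
compare negatively dependent and independent samples for submodular functions.
Barthelm\'e, Tremblay and Amblard \cite{bta23} sample determinantal processes by
rejection, proposing each new element from the unconditioned marginals.

\subsection{Our results and techniques}

Our first result involves no matrices. We write $\delta_e$ for the $e$th
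standard basis vector of $\R^m$.

\begin{theorem}[Coupling with independent samples]\label{thm:coupling}
Let $\xi\in\{0,1\}^m$ be $k$-homogeneous and Strongly Rayleigh, with $k\ge1$.
Put $p=\E[\xi]$, $\pi=p/k$ and $t=\lceil k/2\rceil$. Then $\xi$ can be coupled
with uniform signs $\sigma_1,\dots,\sigma_t$ and indices
$x_1,\dots,x_t\sim\pi$, these $2t$ variables being mutually independent, so that
\[
 \xi-p=\frac{4k}{t}\,\E\Big[\sum_{i=1}^t\sigma_i\delta_{x_i}\Bigm|\xi\Big].
\]
\end{theorem}

By Jensen's inequality,
$\E f(\xi-p)\le\E f\big(\frac{4k}{t}\sum_i\sigma_i\delta_{x_i}\big)$ for every
convex $f:\R^m\to\R$. We are not aware of an earlier statement of this
comparison. One choice of $f$ gives the matrix bound.

\begin{theorem}[Matrix Chernoff bound]\label{thm:chernoff}
Let $\xi\in\{0,1\}^m$ be $k$-homogeneous and Strongly Rayleigh, with $k\ge1$.
Let $A_1,\dots,A_m$ be $n\times n$ PSD matrices, put $Z=\sum_e\xi_eA_e$, and let
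$R,\mu>0$ satisfy $\norm{A_e}\le R$ for all $e$ and $\norm{\E Z}\le\mu$. For
every $\eps>0$,
\[
 \Pr\big[\norm{Z-\E Z}\ge\eps\mu\big]
 \le 2n\exp\Big(-\frac{\eps\mu}{16R}\log\Big(1+\frac{\eps}{4}\Big)\Big)
 \le 2n\exp\Big(-\frac{\eps^2\mu}{16R(4+\eps)}\Big).
\]
\end{theorem}

This contains the main theorem of \cite{ks18}, in the form given there.

\begin{corollary}[{\cite[Theorem 1.1]{ks18}}]\label{cor:ks}
Under the same hypotheses,
\[
 \Pr\big[\norm{Z-\E Z}\ge\eps\mu\big]
 \le\max(n,2)\cdot\exp\Big(-\frac{\eps^2\mu}{192R(\log k+\eps)}\Big).
\]
\end{corollary}

The prefactor is printed as $n$ in \cite{ks18}. This differs from ours only for
$n=1$, where the prefactor $1$ is false (see Appendix~\ref{sec:appendix}).

The coupling rests on two ideas. The first is to \emph{stop halfway}. Order the
sample at random and keep only its first $t$ elements. Averaging over the order
gives back $(t/k)\xi$, so only a constant factor is lost. During these $t$ steps
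the conditional law of the next element never exceeds $2\pi$. The last few
steps, which are responsible for the $\log k$, are never taken.

The second is to \emph{pad each step}. Each revealed element changes the
expected half-sample by a difference of two probability vectors with the same
conditional mean $q\le2\pi$. Adding $2\pi-q$ to both leaves their difference
unchanged and makes both means equal to $2\pi$, whatever happened earlier. We
then read the two padded vectors as the law of one signed sample. Since its
conditional law does not depend on the past, the samples are independent.

The only property of Strongly Rayleigh distributions that we need, besides
homogeneity, is the following. It is well known \cite{bbl09}, and is the
one-step form of the lemma of the same name in \cite{ks18}. We prove it from
the definition in Section~\ref{sec:marginals}.

\begin{lemma}[Shrinking Marginals]\label{lem:shrink}
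Let $S\subseteq[m]$ be a Strongly Rayleigh random set. If $T\subseteq[m]$ and
$e,f\notin T$ are distinct, with $\Pr[T\cup\{f\}\subseteq S]>0$, then
\[
 \Pr\big[e\in S\mid T\cup\{f\}\subseteq S\big]\le\Pr\big[e\in S\mid T\subseteq S\big].
\]
\end{lemma}

\paragraph{What is simpler, and what is borrowed.}
The proof uses no stochastic covering, no martingale tail inequality, no theorem
of Lieb and no matrix entropy. It also has no matrix induction hypothesis to
guess and no drift to balance, both of which remain when \cite{kks22} is
specialized to our setting. The dependence is handled by one identity, whose
proof checks that some numbers are nonnegative and have the right averages. The
only matrix estimate is the textbook one for i.i.d.\ sums.

The random ordering is from \cite{pp14,ks18}. The fact that a conditioning step
removes a probability vector with the same mean as the revealed element appears,
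in matrix form, in \cite{ks18}. The padding is the usual mixture construction
behind rejection sampling. Our contribution is to apply these to a half-sample,
where they combine into an exact coupling. Bounds without $\log k$ are already
in \cite{kks22,ak25,e26}. Those papers cover more distributions than we do, and
we make no attempt to optimize constants.

\begin{remark}
Hoeffding's comparison itself fails for Strongly Rayleigh distributions. Choose
one element of $\{1,2\}$ and one of $\{3,4\}$, uniformly and independently. The
convex function $\max(z_1,z_2)+\max(z_3,z_4)$ then always equals $2$. On the
count vector of two independent uniform samples from $\{1,2,3,4\}$, its mean is
$7/4$.
\end{remark}

\section{Notation}

Let $[m]=\{1,\dots,m\}$. Logarithms are natural. Inequalities between vectors
are entrywise, and a \emph{probability vector} is a nonnegative vector whose
entries sum to $1$. Matrices are real and symmetric, $\norm{\cdot}$ is the
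spectral norm, and $\preceq$ is the positive semidefinite (PSD) order. We
identify $\xi\in\{0,1\}^m$ with the set $S=\{e:\xi_e=1\}$.

\section{Preliminaries}

\subsection{Useful facts and tools}

The one outside result used for Theorem~\ref{thm:chernoff} is the
Golden--Thompson inequality \cite{g65,t65}: $\tr e^{H+X}\le\tr(e^He^X)$ for all
symmetric $H,X$. It enters through the following fact.

\begin{fact}[Ahlswede--Winter \cite{aw02}]\label{fac:aw}
If $X_1,\dots,X_t$ are independent, finitely supported, symmetric $n\times n$
random matrices, then $\E\tr e^{X_1+\dots+X_t}\le n\prod_i\norm{\E e^{X_i}}$.
\end{fact}

\begin{proof}
For fixed $H$ we have
$\E\tr e^{H+X_i}\le\tr(e^H\,\E e^{X_i})\le\norm{\E e^{X_i}}\tr e^H$.
Remove the summands one at a time.
\end{proof}

\subsection{Strongly Rayleigh distributions}

A random set $S\subseteq[m]$ is \emph{$k$-homogeneous} if $|S|=k$ almost surely.
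It is \emph{Strongly Rayleigh} if its generating polynomial
$\E\prod_{e\in S}z_e$ is nonzero whenever all $z_e$ have positive imaginary part.

\section{A Matrix Chernoff Bound for Strongly Rayleigh Distributions}

\subsection{The coupling}

Let $\xi,p,\pi,t$ be as in Theorem~\ref{thm:coupling}, and let
$\gamma=(\gamma_1,\dots,\gamma_k)$ list the elements of $S$ in uniformly random
order. We write $\gamma_{<i}$ for $(\gamma_1,\dots,\gamma_{i-1})$.

\begin{definition}
For $i\in[k]$, let $q_i=\E[\delta_{\gamma_i}\mid\gamma_{<i}]$ be the conditional
law of $\gamma_i$. For $i\in[t]$, put
\[
 r_i=(t+1-i)\,q_i,\qquad d_i=r_i-r_{i+1},\qquad\text{where } r_{t+1}=0.
\]
\end{definition}

Informally, $r_i$ is the expected unrevealed part of the half-sample
$\{\gamma_1,\dots,\gamma_t\}$ before step $i$, and $d_i$ is the amount by which
it drops when $\gamma_i$ is revealed.

\begin{claim}\label{cla:steps}
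For each $i\in[t]$,
\begin{itemize}
\item[\rm(I)] $q_i\le2\pi$,
\item[\rm(II)] $d_i$ is a probability vector determined by $\gamma_1,\dots,\gamma_i$,
\item[\rm(III)] $\E[d_i\mid\gamma_{<i}]=q_i$.
\end{itemize}
\end{claim}

\begin{proof}
All $k$-sets containing $T=\{\gamma_1,\dots,\gamma_{i-1}\}$ are equally likely to
be listed starting with $\gamma_{<i}$. So, given $\gamma_{<i}$, the set $S$ has
its original law conditioned on containing $T$, and $\gamma_i,\dots,\gamma_k$ is
a random ordering of $S\setminus T$. Each of these $k+1-i$ elements has
conditional law $q_i$. Hence $(k+1-i)q_i(e)$ equals
$\Pr[e\in S\mid T\subseteq S]$ for $e\notin T$, and $0$ for $e\in T$.
Lemma~\ref{lem:shrink} now gives
\begin{equation}\label{eq:chain}
 p=kq_1\ \ge\ (k-1)q_2\ \ge\ \cdots\ \ge\ q_k .
\end{equation}

Proof of (I). Use \eqref{eq:chain} and $k+1-i\ge k/2$.

Proof of (II). The vector $r_i$ is the $i$th term of \eqref{eq:chain} multiplied
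by $(t+1-i)/(k+1-i)$. This factor is positive and nonincreasing in $i\in[t]$, so
$d_i\ge0$. The entries of $d_i$ sum to $(t+1-i)-(t-i)=1$. Both $r_i$ and
$r_{i+1}$ are functions of $\gamma_1,\dots,\gamma_i$.

Proof of (III). For $i<t$, the vector $\E[q_{i+1}\mid\gamma_{<i}]$ is the law of
$\gamma_{i+1}$ given $\gamma_{<i}$, which is $q_i$. So
$\E[d_i\mid\gamma_{<i}]=(t+1-i)q_i-(t-i)q_i=q_i$. Finally, $d_t=q_t$.
\end{proof}

\begin{recoupling}[restated]
There is a coupling of $\xi$ with mutually independent uniform signs $\sigma_i$
and indices $x_i\sim\pi$, $i\in[t]$, such that
$\xi-p=\frac{4k}{t}\,\E[\sum_i\sigma_i\delta_{x_i}\mid\xi]$.
\end{recoupling}

\begin{proof}
Define the vectors
\begin{equation}\label{eq:pad}
 P_i^{+}=\tfrac14\,(2\pi-q_i+\delta_{\gamma_i}),\qquad
 P_i^{-}=\tfrac14\,(2\pi-q_i+d_i).
\end{equation}
By (I) and (II), both are nonnegative with total mass $1/2$. Given $\gamma$,
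draw the pairs $(\sigma_i,x_i)$ independently, with
$\Pr[\sigma_i=\pm1,\ x_i=e\mid\gamma]=P_i^{\pm}(e)$.

The vectors $P_i^\pm$ depend only on $\gamma_1,\dots,\gamma_i$, and
$\E[P_i^{\pm}\mid\gamma_{<i}]=\pi/2$ by the definition of $q_i$ and (III).
Averaging out $\gamma_t,\gamma_{t-1},\dots,\gamma_1$ in turn, we get, for all
signs $s_i$ and indices $e_i$,
\[
 \Pr\big[(\sigma_i,x_i)=(s_i,e_i)\text{ for all }i\big]
 =\E\prod_{i=1}^tP_i^{s_i}(e_i)=\prod_{i=1}^t\frac{\pi(e_i)}{2}.
\]
So the signs and indices have the required joint law. The padding cancels in
$P_i^+-P_i^-$, and the $d_i$ telescope to $r_1=t\pi$. Therefore
\[
 \E\Big[\sum_{i=1}^t\sigma_i\delta_{x_i}\Bigm|\gamma\Big]
 =\frac14\sum_{i=1}^t(\delta_{\gamma_i}-d_i)
 =\frac14\Big(\sum_{i=1}^t\delta_{\gamma_i}-t\pi\Big).
\]
The ordering $\gamma$ determines $\xi$, and
$\E[\delta_{\gamma_i}\mid\xi]=\xi/k$. Conditioning on $\xi$ therefore turns the
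right-hand side into $\frac{t}{4k}(\xi-p)$.
\end{proof}

\subsection{Main result}

\begin{rechernoff}[restated]
If $0\preceq A_e\preceq RI$, $Z=\sum_e\xi_eA_e$ and $\norm{\E Z}\le\mu$, then for
every $\eps>0$,
\[
 \Pr\big[\norm{Z-\E Z}\ge\eps\mu\big]
 \le 2n\exp\Big(-\frac{\eps\mu}{16R}\log\Big(1+\frac{\eps}{4}\Big)\Big)
 \le 2n\exp\Big(-\frac{\eps^2\mu}{16R(4+\eps)}\Big).
\]
\end{rechernoff}

\begin{proof}
Rescale so that $R=1$, and let $W=\sum_{i=1}^t\sigma_iA_{x_i}$. By
Theorem~\ref{thm:coupling}, $\frac{t}{4k}(Z-\E Z)=\E[W\mid\xi]$. Let $\theta>0$.
Since $\cosh(\theta a)\le1+(\cosh\theta-1)a^2$ for $|a|\le1$, and
$\E A_{x_i}^2\preceq\E A_{x_i}=\E Z/k$, we have
\[
 \E e^{\theta\sigma_iA_{x_i}}=\E\cosh(\theta A_{x_i})
 \preceq\Big(1+(\cosh\theta-1)\frac{\mu}{k}\Big)I .
\]
Thus
\[
 \E\exp\Big(\frac{\theta t}{4k}\norm{Z-\E Z}\Big)
 \le\E e^{\theta\norm{W}}
 \le2\,\E\tr e^{\theta W}
 \le2n\exp\Big(\frac{t\mu}{k}(\cosh\theta-1)\Big),
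\]
where the first step is Jensen's inequality, the second uses
$e^{\theta\norm{W}}\le\tr e^{\theta W}+\tr e^{-\theta W}$ and the fact that $W$
and $-W$ have the same law, and the third is Fact~\ref{fac:aw}.

Put $y=\eps/4$ and $\theta=\log(1+y)$. Then $\theta\ge y/(1+y)$, so
$\cosh\theta-1=\frac{y^2}{2(1+y)}\le\frac{\theta y}{2}$. By Markov's inequality
and $t/k\ge1/2$,
\[
 \Pr\big[\norm{Z-\E Z}\ge\eps\mu\big]
 \le2n\exp\Big(-\frac{t\mu}{k}\big(\theta y-\cosh\theta+1\big)\Big)
 \le2n\exp\Big(-\frac{\mu\theta y}{4}\Big).
\]
This is the first bound, and $\theta\ge\eps/(4+\eps)$ gives the second.
\end{proof}

\begin{remark}
Positivity of the $A_e$ was used only to bound $\E A_{x_i}^2$. The same proof
gives the same bound for arbitrary symmetric $A_e$ with $\norm{A_e}\le R$ and
$\norm{\sum_ep_eA_e^2}\le R\mu$. This recovers the Bernstein inequality of
\cite{ak25} for homogeneous Strongly Rayleigh distributions.
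\end{remark}

\section{Applications to Random Spanning Trees}

Let $G$ be a connected graph on $n\ge3$ vertices, with edge weights $w_e>0$,
signed incidence vectors $b_e$ and Laplacian $L_G=\sum_ew_eb_eb_e^\top$. Draw a
spanning tree $T$ with probability proportional to $\prod_{e\in T}w_e$. We use
two standard facts: $T$ is Strongly Rayleigh \cite{bbl09}, and $\Pr[e\in T]$ is
the leverage score $l_e=w_eb_e^\top L_G^\dagger b_e$ \cite[Chapter 4]{lp16}. Set
$L_T=\sum_{e\in T}(w_e/l_e)b_eb_e^\top$. The reduction in \cite{ks18} now gives
both upper bounds of that paper, in stronger forms. The first of these forms is
due to \cite{kks22}.

\begin{corollary}
Let $T_1,\dots,T_N$ be independent copies of $T$. Each of the following holds
with probability at least $1-2/n^2$.
\begin{itemize}
\item[\rm(I)] If $0<\eps\le1$ and $N\ge240\,\eps^{-2}\log n$, then
$(1-\eps)L_G\preceq\frac1N\sum_jL_{T_j}\preceq(1+\eps)L_G$.
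\item[\rm(II)] $L_T\preceq\big(1+96\frac{\log n}{\log\log n}\big)L_G$.
\end{itemize}
\end{corollary}

\begin{proof}
The set of pairs $(j,e)$ with $e\in T_j$ is homogeneous. It is Strongly Rayleigh
because its generating polynomial is the product of those of the $T_j$. Take
$A_{j,e}=\frac{w_e}{Nl_e}L_G^{\dagger/2}b_eb_e^\top L_G^{\dagger/2}$, which has
norm $R=1/N$. Then $\E Z$ is the projection onto the range of $L_G$, so we may
take $\mu=1$. The event $\norm{Z-\E Z}<\eps$ implies the two inequalities in (I).
By Theorem~\ref{thm:chernoff}, it fails with probability at most
$2n(1+\eps/4)^{-\eps N/16}$.

For $\eps\le1$ this is at most $2ne^{-\eps^2N/80}$, which proves (I). For (II),
take $N=1$ and $\eps=96\log n/\log\log n$. Then $\eps/4\ge\sqrt{\log n}$, so
$\frac{\eps}{16}\log(1+\frac\eps4)\ge3\log n$.
\end{proof}

\section{Shrinking Marginals Lemma}\label{sec:marginals}

\begin{proof}[Proof of Lemma~\ref{lem:shrink}]
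Let $a,b,c,d$ be the probabilities that $S$ contains $T$, $T\cup\{e\}$,
$T\cup\{f\}$ and $T\cup\{e,f\}$, respectively. We must show that $ad\le bc$. The
polynomial
\[
 h(z)=\E\prod_{j\in S}(1+z_j)=\sum_{U\subseteq[m]}\Pr[U\subseteq S]\prod_{j\in U}z_j
\]
is a real shift of the generating polynomial, so it is nonzero whenever all
$z_j$ have positive imaginary part. For $y>0$, set $z_j=\ii y$ for $j\in T$,
$z_e=\ii$, and $z_j=\ii/y$ for $j\notin T\cup\{e,f\}$. Then $h/(\ii y)^{|T|}$ is
an affine function of $z_f$. As $y\to\infty$, only the terms with
$T\subseteq U\subseteq T\cup\{e,f\}$ survive, so its coefficients converge to
those of
\[
 (a+b\ii)+(c+d\ii)\,z_f .
\]
Since $c>0$, for large $y$ the affine function has a root, and this root
converges to $-(a+b\ii)/(c+d\ii)$. None of these roots has positive imaginary
part. Hence the imaginary part of the limit, which is $(ad-bc)/(c^2+d^2)$, is at
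most $0$.
\end{proof}

\appendix
\section{Omitted Proofs}\label{sec:appendix}

\begin{proof}[Proof of Corollary~\ref{cor:ks}]
Let $u=\eps^2\mu/(192R(\log k+\eps))$. If $k\ge2$, then
$4+\eps\le6(\log k+\eps)$, so Theorem~\ref{thm:chernoff} bounds the probability by
\[
 \min(1,\,2ne^{-2u})\le\sqrt{2n}\,e^{-u}\le\max(n,2)\,e^{-u}.
\]
If $k=1$, then $Z$ and $\E Z$ both lie between $0$ and $RI$, so the event is
empty unless $\eps\mu\le R$. In that case $u\le1/192$ and the stated bound
exceeds $1$.
\end{proof}

To see that the prefactor cannot be $1$ when $n=1$, let $S$ be a uniformly
random singleton in $\{1,2\}$, with $A_1=1$ and $A_2=0$. Then $|Z-\E Z|=1/2$
always, so for $\mu=1/2$ and $\eps=1$ the event has probability $1$.

\end{document}
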